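\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\EE{\mathbb{E}}
\def\cN{\mathcal{N}}
\def\cY{\mathcal{Y}}
\def\muhat{{\widehat\mu}}
\def\Hhat{{\widehat H}}
\def\wtil{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large\bf THE PROBABILITY OF MULTIPLE REAL SOLUTIONS}
\vspace{2pt}
\centerline{\large\bf OF THE BEHRENS-FISHER LIKELIHOOD EQUATIONS}
\vspace{2pt}
\centerline{\large\bf IN EVERY DIMENSION}
\vspace{.55cm}

\begin{quotation}
\small
\noindent {\it Abstract:}
Let samples of sizes $N_2\ge N_1>p$ be drawn from two $p$-variate normal
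populations with a common mean and arbitrary covariance matrices. We prove
that the supremum, over all parameter values, of the probability that the
likelihood equations have more than one real solution lies between
$ce^{-CI}$ and $Ce^{-cI}$, where $c$ and $C$ are absolute constants and
$I=(N_1-p)\{(1-p/N_1)+(1-p/N_2)^{3/2}\}$. Thus, for two samples of size
$n$, the solution is unique with probability tending to one, uniformly in
the parameters, if and only if $(n-p)/\sqrt n\to\infty$. If
$(n-p)/\sqrt n\to0$, the number of local maxima can tend to infinity in
probability. With three or more samples, several local maxima can occur
with probability tending to one when $p$ is only a fixed fraction of $n$.

\vspace{9pt}
\noindent {\it Key words and phrases:}
Behrens-Fisher problem, high-dimensional data, maximum likelihood
estimation, multiple roots, Wishart matrices.
\end{quotation}

\section{Introduction}

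Let $X_1,\ldots,X_{N_1}$ and $Y_1,\ldots,Y_{N_2}$ be independent random
samples from $N_p(\mu,\Sigma_1)$ and $N_p(\mu,\Sigma_2)$, where $\Sigma_1$
and $\Sigma_2$ are positive definite and $N_1,N_2>p$. The maximum
likelihood estimator of $(\mu,\Sigma_1,\Sigma_2)$ is used both to combine
the samples and to form the likelihood ratio test in the Behrens-Fisher
problem. It is usually computed by an iteration that is only guaranteed to
find some solution of the likelihood equations. One therefore wants to know
how often the number $\cN$ of real solutions exceeds one.

For $p=1$ the equations reduce to a cubic (Sugiura and Gupta, 1987). Drton
(2008) used its discriminant to bound $\PP(\cN>1)$, and showed that this
probability vanishes as the samples grow. For general $p$, Buot,
Ho\c{s}ten and Richards (2007) proved that there are almost surely $2p+1$
complex solutions. They found several real solutions in fewer than one per
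cent of their bivariate simulations, and they proved asymptotic uniqueness
for fixed $p$, $\Sigma_1$ and $\Sigma_2$.

These results leave open how large the samples must be, and whether the
answer depends on the unknown covariance matrices. The question is most
pressing in high dimensions, where the complex solutions are numerous;
Belloni and Didier (2008) designed a global algorithm in order to avoid
local maxima. General results on empirical risk landscapes, such as those
of Mei, Bai and Montanari (2018), compare the sample criterion with its
population version and need many more observations than parameters. Such a
comparison fails when $p$ is comparable to $N_1$, since the sample
covariance matrices are then inconsistent.

In this paper we determine the worst-case probability of multiple
solutions, up to absolute constants in the exponent, for all $p$, $N_1$ and
$N_2$. For $N_1\le N_2$, put
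\begin{equation}\label{I}
I=(N_1-p)\Big\{\Big(1-\frac p{N_1}\Big)+\Big(1-\frac p{N_2}\Big)^{3/2}\Big\}.
\end{equation}

\begin{thm}\label{thm:main}
There are absolute constants $c,C>0$ such that, whenever
$1\le p<N_1\le N_2$,
$$
c\,e^{-CI}\ \le\ \sup_{\mu,\Sigma_1,\Sigma_2}\PP(\cN>1)\ \le\ C\,e^{-cI}.
$$
The lower bound also holds for the probability that the likelihood has at
least two local maxima, and with $\Sigma_1$ proportional to $\Sigma_2$.
\end{thm}

If $p/N_1$ stays below any constant less than one, multiple solutions are
therefore exponentially rare in $N_1$, whatever the covariance matrices. If
$N_1=N_2=n$, then $I$ lies between $(n-p)^2/n$ and $2(n-p)^2/n$, so
uniqueness persists until $p$ comes within a distance of order $\sqrt n$ of
$n$. Beyond that point the likelihood can have many modes.

\begin{thm}\label{thm:many}
Along any sequence of triples $p<N_1\le N_2$ for which $I\to0$, there are
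proportional matrices $\Sigma_1,\Sigma_2$ for which the number of local
maxima of the likelihood tends to infinity in probability.
\end{thm}

Uniqueness for every limiting ratio $p/n<1$ is special to two samples. It
fails in the multivariate analysis of variance (MANOVA).

\begin{thm}\label{thm:manova}
Consider $k\ge3$ independent samples of size $n$ from
$N_p(\mu,\Sigma_i)$, $i=1,\ldots,k$. There are constants $\gamma_k<1$ and
$c_k,C_k>0$ such that, if $\gamma_kn\le p<n$, then for suitable
proportional $\Sigma_1,\ldots,\Sigma_k$ the likelihood has at least two
local maxima with probability at least $1-C_ke^{-c_k(n-p)}$.
\end{thm}

Throughout, $N=N_1+N_2$, $\nu_i=N_i-p$ and $\sigma(x)=1/(1+e^{-x})$. The
letters $c$ and $C$ denote positive absolute constants that may change from
line to line, and $a\asymp b$ means $cb\le a\le Cb$. We assume $N_1\le N_2$
only where this is stated.

\section{Reduction of the likelihood equations}

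Let $\bar X,\bar Y$ be the sample means, and let $\wtil S_1,\wtil S_2$ be
the sample covariance matrices with divisors $N_1,N_2$. Put
$$
D_X(\muhat)=1+(\bar X-\muhat)^\top\wtil S_1^{-1}(\bar X-\muhat),\qquad
D_Y(\muhat)=1+(\bar Y-\muhat)^\top\wtil S_2^{-1}(\bar Y-\muhat).
$$
Once the covariance matrices are eliminated, the likelihood is proportional
to $D_X^{-N_1/2}D_Y^{-N_2/2}$, and the real solutions of the likelihood
equations are the critical points of this function (Buot, {\it et al.},
2007, Proposition 2.1).

We first pass to a function of one variable. Reductions of this kind
underlie the algorithm of Belloni and Didier (2008) and the ridgeline of
Ray and Lindsay (2005). With $Z=\bar X-\bar Y$ and $t>0$, define
\begin{equation}\label{F}
F(t)=\min_{\muhat}\{tD_X(\muhat)+D_Y(\muhat)\}
=1+t+Z^\top(t^{-1}\wtil S_1+\wtil S_2)^{-1}Z,
\end{equation}
and let $\psi(x)=N\log F(e^x)-N_1x$.

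\begin{prop}\label{prop:one}
The real solutions of the likelihood equations correspond bijectively to
the critical points of $\psi$. Local maxima of the likelihood correspond to
local minima of $\psi$.
\end{prop}

\begin{proof}
Consider $N\log\{e^xD_X(\muhat)+D_Y(\muhat)\}-N_1x$. For fixed $x$, its
only critical point in $\muhat$ is its minimizer, and the minimum is
$\psi(x)$. For fixed $\muhat$, its only critical point in $x$ is the
minimizer $e^x=N_1D_Y/(N_2D_X)$, and the minimum is
$N_1\log D_X+N_2\log D_Y$ plus a constant. Both minimizers are smooth
functions. Hence the critical points, and the local minima, of either
partial minimum correspond to those of the joint function.
\end{proof}

Now $\psi(x)\to\infty$ as $x\to\pm\infty$, and $\psi'$ is a rational
function of $e^x$. This gives two criteria, which are unaffected by a
smooth change of variable with positive derivative.
\begin{itemize}
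\item[(U)] If $\cN>1$, then $\psi'=0$ and $\psi''\le0$ at some point.
\item[(L)] If $\psi(x)>\max\{\psi(x_-),\psi(x_+)\}$ for some $x_-<x<x_+$,
then the likelihood has at least two local maxima.
\end{itemize}

The function $F$ is invariant under nonsingular affine maps of the data, so
we take $\mu=0$. Let $T_1=N_1^{-1}\sum X_jX_j^\top$ and
$T_2=N_2^{-1}\sum Y_jY_j^\top$, and let $e^{x_1}\le\cdots\le e^{x_p}$ be
the eigenvalues of $T_2^{-1}T_1$.

\begin{prop}\label{prop:rep}
On a suitable probability space there are standard normal vectors
$\xi\in\R^{N_1}$ and $\eta\in\R^{N_2}$, independent of each other and of
$(T_1,T_2)$, such that for all $x$
\begin{equation}\label{rep}
F(e^x)=\frac{e^xK_2+K_1-2e^{x/2}K_0}{K_1K_2-K_0^2},
\end{equation}
where, with $\kappa_l=\sigma(x-x_l)$,
\begin{gather*}
K_1=\frac{\sum_{l>p}\xi_l^2+\sum_{l\le p}\kappa_l\xi_l^2}{|\xi|^2},\qquad
K_2=1-\frac{\sum_{l\le p}\kappa_l\eta_l^2}{|\eta|^2},\\
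K_0=\frac{\sum_{l\le p}\sqrt{\kappa_l(1-\kappa_l)}\,\xi_l\eta_l}{|\xi|\,|\eta|}.
\end{gather*}
\end{prop}

\begin{proof}
Write $T_2=AA^\top$ and $T_1=A\Lambda A^\top$, where
$\Lambda=\diag(e^{x_l})$ and $A$ is a function of $(T_1,T_2)$. The matrices
$N_1^{-1/2}\Lambda^{-1/2}A^{-1}(X_1,\ldots,X_{N_1})$ and
$N_2^{-1/2}A^{-1}(Y_1,\ldots,Y_{N_2})$ have orthonormal rows. By invariance
under rotations on the right, they are independent and uniformly
distributed given $(T_1,T_2)$. We may therefore write
$$
\bar X=A\Lambda^{1/2}(\xi_1,\ldots,\xi_p)^\top/|\xi|,\qquad
\bar Y=A(\eta_1,\ldots,\eta_p)^\top/|\eta|.
$$
Put $t=e^x$, $M=t^{-1}T_1+T_2$, $U=(t^{-1/2}\bar X,\bar Y)$ and
$v=(t^{1/2},-1)^\top$. Then $Z=Uv$ and
$t^{-1}\wtil S_1+\wtil S_2=M-UU^\top$. Woodbury's identity turns (\ref{F})
into $F(t)=v^\top({\rm Id}-U^\top M^{-1}U)^{-1}v$. The $2\times2$ matrix
${\rm Id}-U^\top M^{-1}U$ has diagonal entries $K_1,K_2$ and off-diagonal
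entry $-K_0$, which gives (\ref{rep}).
\end{proof}

\section{The probability of multiple real solutions}

In this section we prove the upper bound in Theorem \ref{thm:main}. Let
$e^{a_1},\ldots,e^{a_p}$ be the eigenvalues of $\Sigma_2^{-1}\Sigma_1$. For
$y\in\R$ define
\begin{gather*}
H(y)=\sum_{j=1}^p\sigma(y-a_j),\qquad r_1=\nu_1+H,\qquad r_2=N_2-H,\qquad
w=\sigma(y),\\
x(y)=y+\log\frac{r_1}{N_1}-\log\frac{r_2}{N_2}.
\end{gather*}
For $1\le j\le6$ we have $|H^{(j)}|\le CH'$, and
$H'\le\min(H,p-H)\le\min(r_1,r_2)$. Hence the first six derivatives of
$\log r_1$, $\log r_2$ and $x(y)$ are bounded by an absolute constant, and
$x'(y)\ge1$. From now on we use $y$ as the variable, and put
$$
\Psi(y)=\psi(x(y)),\qquad \Hhat(y)=\sum_{l=1}^p\sigma(x(y)-x_l),\qquad
\Delta=\Hhat-H.
$$
The change of variable is chosen to make $\Delta$ small. It is a form of
the self-consistent equations of random matrix theory (cf.\ Wachter (1980),
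Silverstein and Bai (1995)).

Replacing $K_1,K_2,K_0$ in (\ref{rep}) by $r_1/N_1,r_2/N_2,0$ turns $\Psi$
into the nonrandom function
$$
\Phi(y)=N\log(1+e^y)-N_1y-N_1\log\frac{r_1}{N_1}-N_2\log\frac{r_2}{N_2}.
$$
More precisely, write $K_i=(r_i/N_i)(1+\delta_i)$ for $i=1,2$, and
$K_0=\{r_1r_2/(N_1N_2)\}^{1/2}\delta_0$. With $t=e^{x(y)}$, formula
(\ref{rep}) becomes
\begin{equation}\label{ratio}
\begin{aligned}
e^{(\Psi-\Phi)/N}&=\frac{F(t)}{tN_1/r_1+N_2/r_2}\\
&=1-\frac{w\delta_1+(1-w)\delta_2+\delta_1\delta_2
+2\sqrt{w(1-w)}\,\delta_0-\delta_0^2}{(1+\delta_1)(1+\delta_2)-\delta_0^2}.
\end{aligned}
\end{equation}
Interchanging the samples and replacing $y$ by $-y$ preserves $\Psi$ and
$\Phi$ and interchanges $r_1$ and $r_2$. It is therefore enough to study
points at which $r_1\le r_2$. Since $r_1+r_2=N-p$, at any such point
\begin{equation}\label{half}
N_1\le2N_2,\qquad r_2\ge N_2/2.
\end{equation}

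The origin of the exponent $I$ can now be explained. Put
$$
m(r)=\frac{\nu_1^2}{r^2}+\frac r{N_1}+\frac{\nu_2}{N_2}.
$$
We shall see that $\Phi''\ge cN_1m(r_1)$ at a critical point of $\Phi$,
while the fluctuations of $\Psi-\Phi$ there are at most of order
$N_1/\sqrt{r_1}$. A second solution thus requires a deviation of about
$\sqrt{r_1}\,m(r_1)$ standard units, and $I$ is the order of the minimum of
$rm(r)^2$.

\begin{lemma}\label{lem:margin}
At every point where $r_1\le r_2$,
$$
\Phi''+|\Phi'|\ge cN_1m(r_1)\qquad\hbox{and}\qquad Nw\le2N_1+|\Phi'|.
$$
\end{lemma}

\begin{proof}
Put $\beta_i=N_i/r_i\ge1$ and $h=(\beta_1-\beta_2)H'$. Then
\begin{gather*}
\Phi'=Nw-N_1-h,\\
\Phi''=Nw(1-w)+\frac{(\beta_1H')^2}{N_1}+\frac{(\beta_2H')^2}{N_2}
-(\beta_1-\beta_2)H''.
\end{gather*}
Since $\beta_i-1\le p/r_i$, we have $-p\le h\le pH'/r_1\le p$. This gives
the second assertion. As $u(N-u)/N$ is $1$-Lipschitz on $[0,N]$, it also
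gives
$$
Nw(1-w)\ge(N_1+h)(N_2-h)/N-|\Phi'|.
$$

Suppose that $h\ge0$, without assuming for the moment that $r_1\le r_2$.
Write $\sigma_j=\sigma(y-a_j)$. By the Cauchy-Schwarz inequality,
$$
H''=H'-2\sum\sigma_j^2(1-\sigma_j)\le H'-2H'^2/p\le H'-2H'^2/N_2.
$$
Also $(\beta_1H')^2\ge(h+H')^2\ge h^2+2hH'$, and $1/N_1+1/N_2\ge4/N$.
Therefore
\begin{align}
\Phi''+|\Phi'|&\ge\frac{(N_1+h)(N_2-h)}N-h+\frac{h^2}{N_1}+\frac{8hH'}N
\nonumber\\
&=\frac{N_1^2(N_2-2h)+N_2h^2}{NN_1}+\frac{8hH'}N\label{m1}\\
&=\frac{N_2(N_1-h)^2}{NN_1}+\frac{2h}N(4H'+\nu_2-\nu_1).\label{m2}
\end{align}
Let $n=\min(N_1,N_2)$. If $h\le n/3$, then (\ref{m1}) is at least
$N_1N_2/(3N)\ge n/6$, while $m(r_1)\le3$. If $h>n/3$, then $h\le pH'/r_1$
gives $H'>r_1/3$. Consequently $4H'-\nu_1\ge r_1/3$, and
$\nu_1<3H'\le3p/4$, so that $N\le3N_2$. Moreover
$N_1-h\ge N_1-\beta_1H=N_1\nu_1/r_1$. Thus (\ref{m2}) is at least
$cn\{\nu_1^2/r_1^2+(r_1+\nu_2)/N_2\}$, and
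$$
\frac{r_1+\nu_2}{N_2}\ge\frac{r_1+\nu_2}{N_1+\nu_2}\ge\frac{r_1}{N_1}.
$$
In both cases $\Phi''+|\Phi'|\ge cn\,m(r_1)$.

If $h<0$, this conclusion with the samples interchanged gives
$\Phi''+|\Phi'|\ge cnr_2/N_2$. The lemma now follows from (\ref{half}).
\end{proof}

The next lemma shows that $\Delta$ is of order one, with no condition on
the covariance matrices. We derive a differential inequality for a moment
generating function from a Stein identity, in the spirit of Chatterjee
(2007).

\begin{lemma}\label{lem:rigid}
If $112\le r_1(y)\le r_2(y)$, then
$\PP(|\Delta(y)|>1+u)\le20e^{-u^2}$ for all $u\ge0$.
\end{lemma}

\begin{proof}
We may take $\Sigma_2={\rm Id}$ and $\Sigma_1=\diag(e^{a_j})$. Let $E_1$
and $E_2$ be the projections of $\R^N$ onto its first $N_1$ and last $N_2$
coordinates, and let $t=e^{x(y)}$. Then $t^{-1}T_1+T_2=GG^\top$, where the
rows $g_j$ of the $p\times N$ matrix $G$ are independent centred normal
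vectors with covariance matrices
$$
V_j=v_{1j}E_1+v_2E_2,\qquad v_{1j}=e^{a_j}/(tN_1),\quad v_2=1/N_2.
$$
Let $b_j$ be the $j$th column of $G^\top(GG^\top)^{-1}$, let
$e_j=b_j/|b_j|$, and let $\Pi$ be the orthogonal projection onto the kernel
of $G$. Then $g_j^\top b_j=1$, $\Pi e_j=0$ and
$$
\Hhat=\sum_jg_j^\top E_2b_j,\qquad \tr E_1\Pi=r_1+\Delta,\qquad
\tr E_2\Pi=r_2-\Delta.
$$
The projection $\Pi_j=\Pi+e_je_j^\top$ depends only on the rows other than
$g_j$. We have $b_j=\Pi_jg_j/|\Pi_jg_j|^2$ and
$\Hhat=N_2-\tr E_2\Pi_j+e_j^\top E_2e_j$. Differentiation gives
\begin{equation}\label{jac}
\frac{\partial b_j}{\partial g_j}=|b_j|^2(\Pi-e_je_j^\top),\qquad
\nabla_{g_j}\Delta=2|b_j|\,\Pi E_2e_j.
\end{equation}
We shall use the Gaussian identity
$\EE\,g_j^\top V_j^{-1}f=\EE\,{\rm div}_{g_j}f$. It applies to the vector
fields below because $\Delta$ is bounded and $\Pi_j$ has rank at least
four, so that $|b_j|^2=|\Pi_jg_j|^{-2}$ is integrable.

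Put
$$
d=r_1+r_2,\qquad J=r_1E_2-r_2E_1,\qquad
k_j=\frac{v_{1j}v_2}{v_{1j}r_1+v_2r_2}.
$$
The definition of $x(y)$ says that $v_{1j}r_1/(v_2r_2)=e^{a_j-y}$. Hence
$k_jV_j^{-1}J=E_2-\sigma(y-a_j){\rm Id}$, and so
$\Delta=\sum_jk_jg_j^\top V_j^{-1}Jb_j$. Also $\tr J\Pi=-d\Delta$ and
$\Pi Je_j=d\,\Pi E_2e_j$. Taking $f=k_je^{s\Delta}Jb_j$ and summing over
$j$, we obtain from (\ref{jac})
$$
\EE\,\Delta e^{s\Delta}=\EE\,e^{s\Delta}\sum_jk_j|b_j|^2
\big(-d\Delta-e_j^\top Je_j+2sd\,|\Pi E_2e_j|^2\big).
$$
Here $|e_j^\top Je_j|\le d$ and
$|\Pi E_2e_j|^2\le|E_2e_j|^2-|E_2e_j|^4\le1/4$. Let
$\omega=d\sum k_j|b_j|^2$ and $L(s)=\EE(1+\omega)e^{s\Delta}$. Moving the
first term on the right to the left, we find that
$|L'(s)|\le(1+|s|/2)L(s)$. Therefore
\begin{equation}\label{mgf}
\EE e^{s\Delta}\le L(s)\le L(0)\,e^{|s|+s^2/4}.
\end{equation}

It remains to bound $L(0)$. By (\ref{mgf}),
$\EE(1+\omega)|\Delta|\le L(1)+L(-1)\le7L(0)$. Apply the Gaussian identity
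to $f=v_2E_2b_j$, and note that $v_2\ge r_1k_j$ and
$r_2-\Delta\ge\nu_2\ge1$. This yields
$$
r_1+7L(0)\ge\EE\Hhat\ge\frac{r_1}d\,\EE\,\omega(r_2-\Delta-1)
\ge\frac{r_1}4\{L(0)-1\}-7L(0).
$$
Since $r_1\ge112$, it follows that $L(0)\le10$. Markov's inequality with
$s=\pm2u$ in (\ref{mgf}) completes the proof.
\end{proof}

For $R>0$ let $\cY_R=\{y:R/2\le r_1(y)\le R,\ r_1(y)\le r_2(y)\}$. This
interval may be arbitrarily long, but the following estimate does not
depend on its length.

\begin{lemma}\label{lem:noise}
Let $0<\epsilon\le c$. With probability at least $1-Ce^{-c\epsilon^2R}$, we
have for all $y\in\cY_R$ and $j=0,1,2$
$$
|\Delta^{(j)}|\le C\epsilon R,\qquad
|(\Psi-\Phi)^{(j)}|\le C\epsilon(N_1+Nw).
$$
\end{lemma}

\begin{proof}
We may assume that $\epsilon^2R$ exceeds a large constant and that $\cY_R$
is not empty. Then $\nu_1\le R\le2N_1\le4N_2$.

{\it Step 1.} Let $\cY'=\{y:R/6\le r_1\le R,\ r_1\le r_2\}$. Since
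$0\le r_1'\le r_1$, this interval contains $[y-1,y]$ for each $y\in\cY_R$.
Choose at most $R+2$ points in it, including its endpoints, so that
consecutive values of $H$ differ by at most one; at an infinite endpoint
$\Delta=0$. Both $H$ and $\Hhat$ are increasing. By Lemma \ref{lem:rigid},
$|\Delta|\le C\epsilon^{3/2}R$ throughout $\cY'$, except with probability
at most
$$
CR\exp\{-(\epsilon^2R)^{3/2}R^{1/2}\}\le Ce^{-c\epsilon^2R}.
$$
Outside this exceptional event, $\Hhat\le CR$ and hence
$|\Delta^{(6)}|\le C(H+\Hhat)\le CR$ on $\cY'$. The Landau-Kolmogorov
inequality for the supremum norm on a unit interval,
$\|f^{(j)}\|\le C(\|f\|+\|f\|^{1-j/6}\|f^{(6)}\|^{j/6})$, now gives the
first assertion.

{\it Step 2.} Let $(\zeta_l)$ be one of the sequences $(\xi_l^2-1)$,
$(\xi_{p+l}^2-1)$, $(\eta_l^2-1)$, $(\xi_l\eta_l)$, and let
$S_q=\zeta_1+\cdots+\zeta_q$. For $|s|\le1/4$ the process
$\exp(sS_q-2s^2q)$ is a supermartingale. The maximal inequality with
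$s=\pm\epsilon/2$ shows that, except with probability
$8e^{-\epsilon^2R/2}$, all four sequences satisfy
$$
|S_q|\le\epsilon(q+R)\quad\hbox{for every }q.
$$
In particular $|\xi|^2/N_1$ and $|\eta|^2/N_2$ are $1+O(\epsilon)$, and
$\sum_{l>p}\xi_l^2=\nu_1+O(\epsilon R)$.

Let $q(u)=\#\{l:x_l\le u\}$. If $f'$ is integrable and $f(-\infty)=0$, then
\begin{equation}\label{abel}
\sum_{l\le p}f(x-x_l)\zeta_l=\int_\R f'(x-u)S_{q(u)}\,du.
\end{equation}
Take $x=x(y)$ with $y\in\cY_R$. If $f$ is $\sigma$, $\sigma'$ or
$\sigma''$, then $|f'|\le C\sigma'$. As
$\int\sigma'(x-u)q(u)\,du=\Hhat\le CR$, the sum (\ref{abel}) is
$O(\epsilon R)$. If $f$ is $\sqrt{\sigma(1-\sigma)}$ or one of its first
two derivatives, then $|f'(u)|\le Ce^{-|u|/2}$. Since
$q(u)\sigma(x-u)\le\Hhat$, we have $q(u)\le\min(p,CRe^{|x-u|})$, and the
sum (\ref{abel}) is $O(\epsilon\sqrt{pR}+\epsilon R)=O(\epsilon\sqrt{N_1R})$.

{\it Step 3.} Insert these bounds in the definitions of $K_1,K_2,K_0$, and
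use (\ref{half}) and the bounds on the derivatives of $x(y)$ and
$\log r_i$. For $j\le2$ we obtain, on $\cY_R$,
$$
|\delta_1^{(j)}|\le C\epsilon,\qquad
|\delta_2^{(j)}|\le C\epsilon N_1/N,\qquad
|\delta_0^{(j)}|\le C\epsilon\sqrt{N_1/N}.
$$
The first two derivatives of $w$ are $O(w)$, and those of $\sqrt{w(1-w)}$
are $O(\sqrt w)$. Hence the last fraction in (\ref{ratio}) and its first
two derivatives are $O(\epsilon(w+N_1/N))$. Taking logarithms gives the
second assertion.
\end{proof}

\noindent{\em Proof of the upper bound in Theorem \ref{thm:main}:}
Let $\nu_1\le R\le2N_1$, so that $m(R)\le4$. Apply Lemma \ref{lem:noise}
with $\epsilon=c_1m(R)$, where $c_1$ is a small absolute constant. Suppose
that its conclusion holds, and that $\Psi'=0$ and $\Psi''\le0$ at a point
of $\cY_R$. By Lemma \ref{lem:margin}, both $|\Phi'|$ and $\Phi''$ are then
at most $C\epsilon(3N_1+|\Phi'|)$, and so $\Phi''+|\Phi'|\le C\epsilon N_1$.
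As $m(r_1)\ge m(R)/2$, this contradicts Lemma \ref{lem:margin} if $c_1$ is
small enough. Thus $\cY_R$ contains such a point with probability at most
$C\exp\{-cRm(R)^2\}$.

Let $I_1=\nu_1^2/N_1+\nu_1(\nu_2/N_2)^{3/2}$, and define $R_*>0$ and $m_*$ by
$$
\frac{\nu_1^2}{R_*^2}=\frac{R_*}{N_1}+\frac{\nu_2}{N_2},\qquad
m_*=m(R_*)=\frac{2\nu_1^2}{R_*^2}.
$$
Then $R_*\asymp\min\{(N_1\nu_1^2)^{1/3},\,\nu_1(N_2/\nu_2)^{1/2}\}$, and
consequently
\begin{equation}\label{Rstar}
I_1\asymp R_*m_*^2\asymp\nu_1m_*^{3/2}.
\end{equation}
Keeping the first term of $m(R)$ when $R\le R_*$, and the other two when
$R\ge R_*$, we get $Rm(R)^2\ge cI_1\max(R/R_*,R_*/R)$. Now sum over
$R=2^j\nu_1\le2N_1$, $j\ge1$. If $I_1\ge1$, the probability that $\Psi'=0$
and $\Psi''\le0$ somewhere in $\{r_1\le r_2\}$ is at most $Ce^{-cI_1}$; if
$I_1<1$ this bound is trivial.

The same holds on $\{r_2\le r_1\}$ with the exponent $I_2$ obtained by
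interchanging the samples. When $N_1\le N_2$ we have $I_1=I$ and
$I_2\ge\nu_2^2/N_2\ge I/2$. Criterion (U) completes the proof.
\hfill$\Box$

\begin{rmk}{\rm
When $\cN=1$, the solution is the maximum likelihood estimate. The upper
level sets of the likelihood are compact, so every ascent method whose
limit points solve the likelihood equations then converges to that
estimate. In particular, the alternating iteration described by Buot,
{\it et al.} (2007, Section 2) finds the global maximum from every starting
point, with probability at least $1-Ce^{-cI}$.}
\end{rmk}

\section{Lower bounds and results for large dimension}

In this section $N_1\le N_2$. We give two constructions. The first makes
$\wtil S_1$ nearly singular, and is sharp when $m_*$ is bounded away from
zero.

\begin{lemma}\label{lem:crude}
For all $p<N_1\le N_2$ there are proportional $\Sigma_1,\Sigma_2$ for which
the likelihood has at least two local maxima with probability at least
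$ce^{-C\nu_1}$.
\end{lemma}

\begin{proof}
Take $\Sigma_1=N_1{\rm Id}$ and $\Sigma_2=\tau N_2{\rm Id}$, with $\tau$ to
be chosen, and put $n_2=N_2-1$. Write $\wtil S_1=W$ and
$\wtil S_2=\tau n_2S$. Then $W$ and $n_2S$ are standard Wishart matrices
with $N_1-1$ and $n_2$ degrees of freedom, $|Z|^2/(1+\tau)$ is $\chi^2_p$,
and $W,S,Z$ are independent. By rotation we may suppose that $Z$ lies along
the first axis.

Partition $W$ after its first row and column, and put
$$
\chi=W_{11}-W_{12}W_{22}^{-1}W_{21},\qquad \beta=W_{22}^{-1}W_{21},\qquad
v=(1,-\beta^\top)^\top.
$$
Then $\chi$ is $\chi^2_{\nu_1}$ and independent of $(\beta,W_{22})$, and
$\beta$ is $N(0,W_{22}^{-1})$ given $W_{22}$ (Muirhead, 1982, Theorem
3.2.10). Let $z$ consist of the last $p-1$ coordinates of $Sv$, and put
$B=v^\top Sv$ and $\Gamma=z^\top W_{22}^{-1}z$. If $p=1$, take $v=1$ and
$\Gamma=0$. The reciprocal of the first diagonal entry of $(W+sS)^{-1}$ is
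the minimum of the quadratic form $W+sS$ over vectors
$v+(0,a^\top)^\top$. On such a vector the form is at least
$\chi+a^\top W_{22}a+sB+2sa^\top z$, with equality at $a=0$. Hence, for
$s>0$,
\begin{equation}\label{schur}
\chi+sB-s^2\Gamma\le1/\{(W+sS)^{-1}\}_{11}\le\chi+sB.
\end{equation}

We next estimate $B$ and $\Gamma$; all bounds in probability here are
uniform in $p,N_1,N_2$. The variable $|v|^2$ is a ratio of a $\chi^2_{N_1}$
and a $\chi^2_{\nu_1+1}$ variable, and $n_2B/|v|^2$ is $\chi^2_{n_2}$. So
$B\nu_1/N_1$ and its reciprocal are $O_P(1)$. A nonnegative quadratic form
in centred normal variables falls below $u$ times its mean with probability
at most $\sqrt{eu}$. Applied to $|\beta|^2$ given $W_{22}$, this shows that
$\tr W_{22}^{-1}=O_P(N_1/\nu_1)$. Furthermore
$\tr W_{22}^{-2}=O_P(N_1^2/\nu_1^3)$. For $\nu_1\le3$ this follows from the
previous bound, and for $\nu_1\ge4$ from the formula (von Rosen, 1988)
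$$
\EE\tr W_{22}^{-2}=\frac{(p-1)(N_1-2)}{\nu_1(\nu_1-1)(\nu_1-3)}.
$$
Since $n_2\ge\nu_1$ and
$$
\EE(\Gamma\mid W)=(1+n_2^{-1})\beta^\top W_{22}^{-1}\beta
+n_2^{-1}|v|^2\tr W_{22}^{-1},
$$
we obtain $\Gamma=O_P(N_1^2/\nu_1^3)$. Thus, for an absolute constant
$A\ge1$, the first of the three independent events
$$
\Big\{\frac1A\le\frac{B\nu_1}{N_1}\le A,\ \frac\Gamma{B^2}\le\frac A{\nu_1}\Big\},
\qquad\Big\{N_1\le\frac{|Z|^2}{1+\tau}\le2N_1\Big\},\qquad
\{\chi\le\epsilon\nu_1\}
$$
has probability at least $1/2$. Rescaling the chi-square density shows
that, for $0<\epsilon<1$, the other two have probabilities at least
$e^{-\nu_1}\PP(p\le\chi_p^2\le2p)\ge ce^{-\nu_1}$ and
$\epsilon^{\nu_1/2}/2$.

Suppose that all three occur, with $\tau$ defined by
$1+1/\tau=100AN_1/\nu_1$. Put $\theta=N_1/N\le1/2$ and
$\lambda=|Z|^2/(\theta\tau n_2B)$. As $1\le N/n_2\le4$, we have
$100\le\lambda\le800A^2$. Substitute $t=\chi u/(\tau n_2B)$ in (\ref{F}).
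By (\ref{schur}), if $\epsilon$ is small and $0<u\le e^\lambda$, then
$$
F(t)=1+\theta\lambda\Big\{\frac u{1+u}+O(\epsilon)\Big\}.
$$
Up to an additive constant and an error $O(\epsilon)$, therefore,
$\psi/N_1$ equals
$$
f(u)=\frac1\theta\log\Big(1+\frac{\theta\lambda u}{1+u}\Big)-\log u.
$$
Now $f(1/\lambda)\le1+\log\lambda$ and $f(e^\lambda)\le0$, whereas
$f(1)\ge2\log(1+\lambda/4)\ge\frac32+\log\lambda$. Criterion (L) applies
when $\epsilon$ is a sufficiently small absolute constant.
\end{proof}

The second construction makes $\Phi$ almost flat. Consider any sequence of
triples $(p,N_1,N_2)$ along which $m_*\to0$. Then $\nu_1/R_*\to0$,
$R_*/N\to0$ and $p\sim N_1\sim N_2$. We take
\begin{equation}\label{tune}
\Sigma_1=\frac{Np}{N_1\nu_1}\,\Sigma_2.
\end{equation}

\begin{lemma}\label{lem:flat}
Along such a sequence, let $y$ vary so that $r=r_1(y)$ satisfies
$\nu_1/r\to0$ and $r/N\to0$. Write $\kappa_l=\sigma(x(y)-x_l)$.
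\begin{itemize}
\item[(i)] We have $r_1'(y)\sim r$, $x'(y)\to2$ and, eventually,
$|\Phi'(y)|\le CNm(r)$.
\item[(ii)] In probability, $\sum\kappa_l\sim r$, $\sum\kappa_l^2\sim r/2$
and $\sum\kappa_l^2(1-\kappa_l)\sim r/8$.
\item[(iii)] Let $\phi_1,\ldots,\phi_p\in[0,1]$ be functions of $(T_1,T_2)$
with $\sum\phi_l=o_P(N)$, and let $0\le\epsilon\to0$. If the conditional
variance of $\xi_l$ given $(T_1,T_2)$ is changed to $1-\epsilon\phi_l$ for
each $l\le p$, then
$$
\frac{\Psi(y)-\Phi(y)}N=-\frac1r\sum_{l\le p}\kappa_l(\xi_l^2-1)
+o_P(\epsilon+r^{-1/2}).
$$
\end{itemize}
\end{lemma}

\begin{proof}
All the $a_j$ are equal, so $H'=H(1-H/p)$ and $H''=H'(1-2H/p)$. Thus
$H\sim H'\sim H''\sim r$, $x'\to2$ and $x''\to0$. By (\ref{tune}),
$Ne^{-y}=N_1\nu_1(p-H)/(pH)$. It follows that $w\to1$ and that, with errors
$O(N\nu_1^2/r^2+r)$,
$$
N(1-w)\approx\frac{N_1\nu_1}H,\qquad
\frac{N_1H'}{r_1}\approx N_1-\frac{N_1\nu_1}H,\qquad
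\frac{N_2H'}{r_2}\approx0.
$$
Hence $\Phi'=N_2-N(1-w)-N_1H'/r_1+N_2H'/r_2$ equals $\nu_2-\nu_1$ with the
same error. This proves (i).

By Lemma \ref{lem:noise}, $\Delta$, $\Delta'$ and $\Delta''$ are $o_P(r)$.
So $\Hhat\sim r$, and by the chain rule its first two derivatives with
respect to $x$ satisfy $\sum\kappa_l(1-\kappa_l)\sim r/2$ and
$\sum\kappa_l(1-\kappa_l)(1-2\kappa_l)\sim r/4$. This proves (ii).

For (iii), Lemma \ref{lem:rigid} gives $\Delta=O_P(1)$. Chebyshev's
inequality, conditionally on $(T_1,T_2)$, shows that $\delta_0$ and
$\delta_2$ are $O_P(N^{-1/2})$, that
$\sum_{l>p}\xi_l^2=\nu_1+O_P(\sqrt{\nu_1})$, and that
$|\xi|^2/N_1=1+o_P(\epsilon)+O_P(N^{-1/2})$. It also shows that
$r^{-1}\sum\kappa_l(\xi_l^2-1)=O_P(\epsilon+r^{-1/2})$. Therefore
$\delta_1$ differs from this last sum by $o_P(\epsilon+r^{-1/2})$, and
(iii) follows from (\ref{ratio}).
\end{proof}

\noindent{\em Proof of the lower bound in Theorem \ref{thm:main}:}
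Consider first a sequence along which $m_*\to0$, and assume (\ref{tune}).
Let $y_-<y_0<y_+$ be the points at which $r_1$ equals $R_*/8$, $R_*$ and
$8R_*$. By Lemma \ref{lem:flat}(i), $\Phi$ varies by at most $CNm_*$ on
$[y_-,y_+]$, and $e^{x(y_-)-x(y_0)}\to1/64$. Put
$$
\phi_l=\kappa_l(y_0)\{1-\kappa_l(y_0)\},\qquad
\epsilon=C_1(m_*+R_*^{-1/2}),
$$
where $C_1$ is a large constant, and let $\QQ$ be the law described in
Lemma \ref{lem:flat}(iii). Under $\QQ$, at each of the three points,
$$
\frac{\Psi-\Phi}N=\epsilon\rho(y)+O_P(R_*^{-1/2})+o_P(\epsilon),\qquad
\rho(y)=\frac{\sum\phi_l\kappa_l(y)}{r_1(y)},
$$
and the $O_P$ bound does not depend on $C_1$. By Lemma \ref{lem:flat}(ii),
$\rho(y_0)\to1/8$ in probability, and
$\rho(y_+)\le\sum\phi_l/(8R_*)=1/16+o_P(1)$. Since
$\phi_l\kappa_l(y_-)\le e^{x(y_-)-x(y_0)}\kappa_l(y_0)^2$, we also have
$\rho(y_-)\le1/16+o_P(1)$. Hence, for a suitable absolute constant $C_1$,
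the event $\mathcal E=\{\Psi(y_0)>\max\Psi(y_\pm)\}$ eventually satisfies
$\QQ(\mathcal E)\ge1/2$.

By Lemma \ref{lem:rigid} and (\ref{Rstar}), the Kullback-Leibler divergence
satisfies
$$
{\rm KL}(\QQ\,\|\,\PP)\le\epsilon^2\,\EE\sum\phi_l^2
\le\epsilon^2\,\EE\Hhat(y_0)\le C\epsilon^2R_*\le C(I+1).
$$
It is also at least $\QQ(\mathcal E)\log\{1/\PP(\mathcal E)\}-\log2$.
Therefore $\PP(\mathcal E)\ge ce^{-CI}$ eventually, and (L) applies on
$\mathcal E$.

The constants do not depend on the sequence. So there is an absolute
$c_2>0$ such that the bound holds for all triples with $m_*\le c_2$. If
$m_*>c_2$, then $\nu_1\le CI$ by (\ref{Rstar}), and the bound follows from
Lemma \ref{lem:crude}. \hfill$\Box$

\medskip

\noindent{\em Proof of Theorem \ref{thm:many}:}
By (\ref{Rstar}), $I\to0$ implies $m_*\to0$. Assume (\ref{tune}), fix a
positive multiple $q$ of three, and let $L\to\infty$ so slowly that
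$L^{2q}m_*\to0$ and $L^{4q}I\to0$. For $0\le j\le q$ let $R_j=R_*L^{-j}$,
and define $y_j$ by $r_1(y_j)=R_j$. Lemma \ref{lem:flat} applies throughout
$[y_q,y_0]$. On $[y_j,y_0]$ we have $m(r_1)\le L^{2j}m_*$, so part (i)
gives
$$
\frac{\sqrt{R_j}}N|\Phi(y_j)-\Phi(y_0)|
\le CL^{3j/2}\sqrt I\,j\log L\to0.
$$
Part (iii), with $\epsilon=0$, then yields
$$
\frac{\sqrt{R_j}}N\{\Psi(y_j)-\Phi(y_0)\}
=-\frac1{\sqrt{R_j}}\sum_{l\le p}\kappa_l(y_j)(\xi_l^2-1)+o_P(1).
$$
Given $(T_1,T_2)$, the normalized sums on the right have variances tending
to one in probability, by part (ii). For $i<j$ their covariance lies
between $0$ and $2\Hhat(y_j)/\sqrt{R_iR_j}=o_P(1)$. Their coefficients tend
to zero uniformly. By the central limit theorem, the $q$ variables with
$1\le j\le q$ converge jointly in law to independent standard normal
variables.

Divide the indices into $q/3$ consecutive triples. Each triple in which
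$\Psi(y_j)-\Phi(y_0)$ has the signs $+,-,+$ encloses a local minimum of
$\Psi$. The number of such triples converges in law to a binomial variable
with parameters $q/3$ and $1/8$. As $q$ is arbitrary, Proposition
\ref{prop:one} gives the result. \hfill$\Box$

\medskip

\noindent{\em Proof of Theorem \ref{thm:manova}:}
Put $\nu=n-p$ and $L=n/\nu$. We may assume that both exceed large constants
depending on $k$. Call an event {\it likely} if it fails with probability
at most $C_ke^{-c_k\nu}$. Take $\mu=0$, $\Sigma_1=s\,{\rm Id}$ with
$s=(4L)^{1-k}$, and $\Sigma_i={\rm Id}$ for $i\ge2$. Let $\bar X_i$,
$\wtil S_i$ and $D_i$ be the analogues of $\bar X$, $\wtil S_1$ and $D_X$
for the $i$th sample. We must find two local minima of
$$
\ell=\log(sD_1)+\sum_{i=2}^k\log D_i.
$$
We show that $\ell$ is large on the boundary of the ellipsoid
$\mathcal B=\{sD_1\le1/(8L)\}$, and smaller at a point on each side.

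For $i\ge2$, apply Lemma \ref{lem:noise} with sample $i$ as the first
sample and sample $1$ as the second, at the point where $H=\nu$. There
$r_1=2\nu$, $r_2=n-\nu$, and $t=e^{x(y)}$ satisfies
$1/t=s(p-\nu)(n-\nu)/(2\nu^2)\le sL^2$. With $\epsilon$ a small constant,
(\ref{ratio}) shows that $F(t)\ge tL/4$ is likely. By (\ref{F}) we then
have $D_i+L^2sD_1\ge L/4$ everywhere. Thus $D_i\ge L/8$ on $\mathcal B$,
and
\begin{equation}\label{barrier}
\ell\ge(k-2)\log L-k\log8\quad\hbox{on the boundary of }\mathcal B.
\end{equation}

The point $\bar X_1$ is interior to $\mathcal B$, because $s<1/(8L)$. For
$i\ge2$, the variable $D_i(\bar X_1)$ is distributed as
$1+(1+s)\chi_p^2/\chi^2_\nu$, and so is likely to be at most $4L$. In that
case $\ell(\bar X_1)\le0$.

For the outer point we use the fact that the singular values of an
$a\times b$ standard normal matrix, $a\ge b$, lie within $\sqrt b+u$ of
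$\sqrt a$ with probability at least $1-2e^{-u^2/2}$ (Davidson and Szarek,
2001, Theorem II.13). Let $q=\lfloor p/(4k)\rfloor$. Apply this fact to the
leading $(p-q)\times(p-q)$ blocks of
$\wtil S_1/s,\wtil S_2,\ldots,\wtil S_k$. By interlacing, it is likely that
all but the $q$ smallest eigenvalues of each of these matrices exceed
$c_k$. The spans of the eigenvectors belonging to the $q$ smallest
eigenvalues are independent and uniformly distributed. We may regard them
as the column spaces of independent $p\times q$ standard normal matrices
$G_1,\ldots,G_k$. It is likely that the singular values of
$(G_1,\ldots,G_k)$ lie in $[\sqrt p/3,2\sqrt p]$ and that all
$|\bar X_i|\le2$. The equations $G_i^\top(\muhat-\bar X_i)=0$,
$1\le i\le k$, then have a solution with $|\muhat|\le C_k$. At this point
$sD_1,D_2,\ldots,D_k$ are all at most $C_k$. For large $L$ it lies outside
$\mathcal B$, since $D_2\ge L/8$ on $\mathcal B$.

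As $k\ge3$, the bound (\ref{barrier}) exceeds the values of $\ell$ at both
points once $L$ is large enough. Since $\ell\to\infty$ at infinity, $\ell$
has one local minimum inside $\mathcal B$ and another outside.
\hfill$\Box$

\begin{rmk}{\rm
We have not determined the best constants in Theorem \ref{thm:main}, the
rate of growth of the number of maxima in Theorem \ref{thm:many}, or the
smallest possible $\gamma_k$ in Theorem \ref{thm:manova}.}
\end{rmk}

\bigskip

\noindent{\large\bf References}
\begin{description}

\item
Belloni, A. and Didier, G. (2008). On the Behrens-Fisher problem: a
globally convergent algorithm and a finite-sample study of the Wald, LR and
LM tests. {\it Ann. Statist.} {\bf 36}, 2377--2408.

\item
Buot, M.-L. G., Ho\c{s}ten, S. and Richards, D. St. P. (2007). Counting and
locating the solutions of polynomial systems of maximum likelihood
equations, II: The Behrens-Fisher problem. {\it Statist. Sinica} {\bf 17},
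1343--1354.

\item
Chatterjee, S. (2007). Stein's method for concentration inequalities.
{\it Probab. Theory Related Fields} {\bf 138}, 305--321.

\item
Davidson, K. R. and Szarek, S. J. (2001). Local operator theory, random
matrices and Banach spaces. {\it Handbook of the Geometry of Banach
Spaces}, Vol. I, pp. 317--366. North-Holland, Amsterdam.

\item
Drton, M. (2008). Multiple solutions to the likelihood equations in the
Behrens-Fisher problem. {\it Statist. Probab. Lett.} {\bf 78}, 3288--3293.

\item
Mei, S., Bai, Y. and Montanari, A. (2018). The landscape of empirical risk
for nonconvex losses. {\it Ann. Statist.} {\bf 46}, 2747--2774.

\item
Muirhead, R. J. (1982). {\it Aspects of Multivariate Statistical Theory}.
Wiley, New York.

\item
Ray, S. and Lindsay, B. G. (2005). The topography of multivariate normal
mixtures. {\it Ann. Statist.} {\bf 33}, 2042--2065.

\item
Silverstein, J. W. and Bai, Z. D. (1995). On the empirical distribution of
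eigenvalues of a class of large dimensional random matrices.
{\it J. Multivariate Anal.} {\bf 54}, 175--192.

\item
Sugiura, N. and Gupta, A. K. (1987). Maximum likelihood estimates for the
Behrens-Fisher problem. {\it J. Japan Statist. Soc.} {\bf 17}, 55--60.

\item
von Rosen, D. (1988). Moments for the inverted Wishart distribution.
{\it Scand. J. Statist.} {\bf 15}, 97--109.

\item
Wachter, K. W. (1980). The limiting empirical measure of multiple
discriminant ratios. {\it Ann. Statist.} {\bf 8}, 937--957.

\end{description}

\end{document}
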